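# A 3/2-approximation for single resource constraint scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In single resource constraint scheduling, each job occupies one of $m$ identical machines and a share of one renewable resource while it runs, and the makespan is to be minimized. No polynomial-time algorithm has a ratio below $3/2$ unless P = NP. Jansen and Rau achieved the ratio $3/2+\varepsilon$ for every fixed $\varepsilon>0$. We remove the $\varepsilon$ and give a deterministic polynomial-time algorithm with ratio exactly $3/2$. The same ratio follows for parallel task scheduling, where the best previous ratio was also $3/2+\varepsilon$.

## 1 Introduction

An instance of single resource constraint scheduling consists of $m$ machines, a resource of size $R$, and $n$ jobs. Job $j$ has a processing time $p(j)$, which we scale to a positive integer, and a demand $r(j)\in\{0,\dots,R\}$. A schedule assigns a starting time to every job, and jobs are not interrupted. It is feasible if at any time at most $m$ jobs are running and their demands sum to at most $R$. We write $\mathrm{OPT}$ for the least makespan and $r(A)$ for the total demand of a set $A$.

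With unit processing times and $m=n$, deciding whether the makespan can be $2$ rather than $3$ is the Partition problem. A ratio below $3/2$ is therefore NP-hard to achieve. Jansen and Rau [8] came within any fixed $\varepsilon$ of this bound, with $\varepsilon$ appearing in the exponent of the running time. We attain the bound.

**Theorem 1.** *There is a deterministic polynomial-time algorithm for single resource constraint scheduling that returns a schedule of makespan at most $\frac32\mathrm{OPT}$.*

For $m=n$ the machine condition is void and the problem is parallel task scheduling, $P|\mathrm{size}_j|C_{\max}$.

**Corollary 2.** *Parallel task scheduling has a polynomial-time $3/2$-approximation, even when the number of processors is encoded in binary.*

Both ratios are optimal unless P = NP. The degree of the polynomial is a very large constant, so the algorithm is not practical.

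### Methodology and Organization of this Paper

The algorithms of Jansen [6] and of Jansen and Rau [8] round an optimal schedule and then delay a part of it by half the makespan. This opens a gap for a few jobs that could not be placed. The delay uses the entire allowance of $\mathrm{OPT}/2$, so the rounding error remains in the ratio. We keep the idea of a gap, but we must pay for the rounding with a shorter delay. The difficulty lies in jobs of length very close to $\mathrm{OPT}/2$, which no longer fit.

Section 2 describes the algorithm. It enumerates partitions of the jobs into constantly many blocks and schedules the blocks optimally. Section 3 proves that one of these partitions is good enough.

Usually the gap can be extended slightly, at a demand scale set by the jobs that need it. This fails only when long jobs fill the machines or the resource in both halves of the schedule. For that situation we direct the remaining error into one half and absorb it by moving a single job. If the resource is filled in both halves, we make room for this job with a chain of three steps whose exact, unrounded length fits into $\frac32\mathrm{OPT}$. The rounding lemma uses known techniques and is proved in Section 4.

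### Related Work

List scheduling has ratio $3-3/m$, as shown by Garey and Graham [3]. Niemeier and Wiese [11] obtained $2+\varepsilon$, and Jansen, Maack and Rau [7] gave an asymptotic fully polynomial approximation scheme. The closest result to ours is the $(3/2+\varepsilon)$-approximation in [8]. That paper also gives the guarantee $(1+\varepsilon)\mathrm{OPT}+p_{\max}$.

For parallel task scheduling, Jansen and Thöle [9] gave an approximation scheme when the number of processors is polynomial in $n$. Jansen [6] gave the ratio $3/2+\varepsilon$ in general. More recently, Edler, Jansen, Ohnesorge and Pirotton [1] obtained $\frac43\mathrm{OPT}+p_{\max}$ in time $O(n\log n)$. To our knowledge, the ratio $3/2$ was not known for either problem.

## 2 The Algorithm

We use dual approximation [4]. Given an integer $T\ge\mathrm{OPT}$, we will find a schedule of makespan at most $3T/2$. Since $\mathrm{OPT}$ is an integer, binary search on $T$ then proves Theorem 1.

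Scale so that $T=R=1$, and fix a schedule $\sigma^*$ in $[0,1]$. Jobs run in open intervals. When checking feasibility we ignore the finitely many times at which something starts or ends. We use the constants
$$\varepsilon=10^{-24},\qquad \zeta_i=1000^i\varepsilon\quad(0\le i\le7),\qquad L=1+\varepsilon,\qquad c=L/2 .$$

### 2.1 Simplifying the input instance

An *item* is a job or a set of jobs processed consecutively on one machine. Its demand $r(i)$ is the largest demand of its jobs, and $p(i)$ is their total processing time. It also has a rounded *length* $\ell(i)\ge p(i)$. The interval of this length that a schedule reserves for the item is its *slot*.

**Lemma 3.** *In polynomial time one can group the jobs into items and compute their lengths and a number $u$, bounded below by a positive absolute constant, with the following property. The items have a feasible schedule $\hat\sigma$ in $[0,L]$ such that:*

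1. *all lengths and starting times are multiples of $u$;*
2. *every item of length more than $\varepsilon$ is a single job, and the endpoints of its slot are within $\varepsilon$ of its endpoints in $\sigma^*$.*

The schedule $\hat\sigma$ is used only in the analysis. To *mirror* means to reverse time in $\hat\sigma$ on $[0,L]$ and in $\sigma^*$ on $[0,1]$. In either orientation, the starting times lie on a grid of width $u$ and property 2 holds with $2\varepsilon$.

The area of an item is its length times its demand. List scheduling [3] starts an item whenever one fits. Suppose it is run with $m'$ machines and resource $\rho$ on items of demand at most $\rho_0<\rho$. Until the last item starts, all machines are busy or more than $\rho-\rho_0$ of the resource is in use. Its makespan is therefore at most
$$\frac{\text{total length}}{m'}+\frac{\text{total area}}{\rho-\rho_0}+\text{largest length}.\tag{1}$$

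### 2.2 Finding the blocks

Order the items by non-increasing demand, with ties broken once and for all. We choose a *threshold item* and denote its demand by $f$. This item and its predecessors are *high*, and the other items are *low*. We also choose a number $q$. The *type* of an item records its length, whether it is high, and whether $p(i)\le q$.

A *plan* partitions the items into at most $N$ *blocks*, some of which are *marked*. Each block is either one item, called a *single*, or a set of items of one type. Here $N$ is a constant that bounds the number of blocks in all constructions of Section 3. Put $\beta=1/(Nn)$.

**Lemma 4.** *In polynomial time one can list partitions of the items such that, for every plan, some listed partition has a counterpart $B'$ of each block $B$ with these properties:*

1. *$B'=B$ if $B$ is a single;*
2. *$B'$ has the same type and cardinality as $B$, and $|r(B')-r(B)|\le\beta\max_{i\in B}r(i)$;*
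3. *within each type, the total demand of the counterparts of the marked blocks is at most that of the marked blocks.*

*Proof.* Guess and remove the singles, and treat each type separately. Guess the number of blocks, the marked ones, and the largest demand $\rho_B$ in each block $B$. An item $i$ may join $B$ only if $r(i)\le\rho_B$. It then has rounded demand $\lfloor n\,r(i)/(\beta\rho_B)\rfloor$, or $0$ if $\rho_B=0$.

As for knapsack [5], add the items one at a time in a dynamic program. A state records the cardinality and the rounded demand of every block, so there are polynomially many states. For each state, keep an assignment that minimizes the true demand of the marked blocks. The assignment kept for the final state of the plan satisfies 3. It satisfies 2 because rounding loses at most $\beta\rho_B$ in block $B$. ∎

### 2.3 Summary of the Algorithm

*Step 1.* Compute the items of Lemma 3.

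*Step 2.* Try every threshold item, every $q\in\{p(i)\}_i\cup\{\infty\}$, and every $w\in\{r(i)\}_i\cup\{0\}$. Call a job *wide* if its demand exceeds $1-w$. Remove the wide jobs from their items and recompute the demands of these items, keeping their types. Let $x$ be the total processing time of the wide jobs.

*Step 3.* For each partition listed by Lemma 4, regard each part $B'$ as one task that needs $|B'|$ machines and $r(B')$ resource for time $\max_{i\in B'}p(i)$. Schedule these at most $N$ tasks optimally, if they can be scheduled. Exhaustive search suffices, because some optimal schedule starts each task at $0$ or at the end of another task.

*Step 4.* Append the wide jobs one after another. Accept $T$ if some resulting schedule has makespan at most $3/2$.

All steps take polynomial time. Call a plan *good* if any counterparts as in Lemma 4 can be scheduled in an interval of length $3/2-x$. It remains to show that some choice in Step 2 admits a good plan.

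## 3 A 3/2-Approximation

We will assign starting times to the blocks of a plan. The *real demand* of a collection of blocks is the demand of their counterparts. The number of machines needed is the same for blocks and counterparts. Unless stated otherwise, $w=x=0$ and $q=\infty$. Put
$$k=4\lceil 2/u\rceil^2,\qquad D=4k,\qquad K=100k .$$
If $m\le kK+2k$, there are only constantly many items. Making them all singles gives a good plan by Lemma 3. We therefore assume $m>kK+2k$.

### 3.1 Bundles and cores

A *bundle* is a maximal set of items with the same type and the same slot in $\hat\sigma$. There are at most $k$ bundles. The first $K$ items of a bundle, or all of them if there are fewer, are its *leaders*. A bundle with more than $K$ items is *large*. Its $K$-th leader is its *pivot*, and the items after the pivot form its *body*.

Unless stated otherwise, our plans consist of the bodies and, as singles, the leaders. Lemma 4 gives two facts.

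- **(F1)** The real demand of a body differs from its demand by at most $\beta$ times the demand of the pivot. In particular, a large bundle without its pivot has real demand at most the demand of the whole bundle.
- **(F2)** The bodies of a type together have real demand equal to their demand.

The *left $\theta$-core* is $[\theta,c-\theta]$, and the *right $\theta$-core* is $[c+\theta,L-\theta]$. An item *meets* a core if its slot in $\hat\sigma$ intersects the core, and *spans* the core if this slot contains it. Let $S_L(\theta)$ and $S_R(\theta)$ be the sets of items spanning the two cores. A side with spanning set $S(\theta)$ is *$(\theta,f)$-blocked* if
$$r(S(\theta))>1-Df\qquad\text{or}\qquad |S(\theta)|>m-D .$$
This property persists when $\theta$ or $f$ increases. A large high bundle has more than $D$ items, each of demand at least $f$. This gives a third fact.

- **(F3)** On a $(\theta,f)$-blocked side, every large high bundle that meets the $\theta$-core spans it.

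Next we choose the threshold. A *left $\zeta$-group* is a maximal set of items sharing a slot that has length in $(\frac12-\zeta,\frac12+2\zeta]$ and ends before $\frac12+2\zeta$. *Right $\zeta$-groups* are defined by mirroring.

Suppose both sides have a $\zeta$-group with at least $K$ items. On each side take the group whose $K$-th item comes first in the order. Let $Y_L$ and $Y_R$ consist of the first $K$ items of these two groups. The *$\zeta$-threshold* is the later of the two $K$-th items, and $f(\zeta)$ is its demand. Then $f(\zeta)$ is non-decreasing in $\zeta$, and the following holds.

- **(F4)** The items of $Y_L\cup Y_R$ are high. On the side of the threshold item, no $\zeta$-group contains a large high bundle.

### 3.2 Opening a gap

Let $\zeta\in\{\zeta_0,\zeta_2\}$ and put
$$\Lambda=1+\zeta,\qquad g=\tfrac12-\zeta,\qquad t=\tfrac12+2\zeta,\qquad v_0=1-6\zeta .$$
Thus $t+g=\Lambda$ and $\Lambda+g=3/2$.

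**Lemma 5.** *Let $\sigma$ be a feasible schedule of the items in $[0,\Lambda]$ in which the items of each bundle start together. Suppose every type is given one of the following labels:*

- *aligned, if all its large bundles have the same starting time;*
- *crossing, if all its large bundles start before $t$ and end at or after $t$;*
- *short, if its length is at most $g$;*
- *light, if it is low and its length is at most $t$.*

*There is a good plan in each of the following situations.*

*(a) No type is light.*

*(b) Some bundle has a set $Y$ of $K$ leaders, each of demand at least $f$, whose slot $(s,e)$ in $\sigma$ satisfies $\frac12-2\zeta\le s<t$ and $e\ge1-3\zeta$. Moreover, at most $m-D$ items run throughout $[t,v_0]$ in $\sigma$, and their demand is at most $1-Df$.*

*Proof.* In (a), let $\tau\ge t$ be the earliest end of a large bundle of a crossing type, or $\tau=\Lambda$ if there is none. In (b), let $\tau=t$. Items starting before $\tau$ are *front* items, and the others are *back* items.

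For $v\ge\tau$, let $\varphi(v)$ and $\psi(v)$ be the demand and the number of front items running at $v$ in $\sigma$. Both functions are non-increasing. Let $v_1\le\Lambda$ be the first time from $\tau$ on with $\varphi(v_1)\le1/2$.

Keep the front items in place and delay the back items by $g$, with these exceptions:

1. In each large back bundle, the $2k$ leaders just before the pivot are not delayed.
2. The pivots of crossing types end at $\Lambda$.
3. The pivots of short types start at $v_1$.
4. In (b), the pivots of light types start at $v_0$. The set $Y'$ of the $k$ leaders just before the last item of $Y$ is delayed by $g$.

Everything ends by $3/2$. Each pivot, and each leader named above, has at most a $2/K$ fraction of the demand of its bundle. In (b) we have
$$v_0<e,\qquad v_0<s+g,\qquad v_0+t\le e+g.\tag{2}$$
By (F1) and (F2), the errors in the bodies of short, light and aligned types need no further attention. We check each time $v$.

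*Case 1: $v<\tau$.* Only crossing types need checking. If the pivots of such a type are not running, (F1) applies. If they are running, then $v>\Lambda-\ell$, where $\ell$ is the length of the type. All large bundles of the type have then started and none has ended, so (F2) applies.

*Case 2: $\tau<v<\tau+g$.* Let $a=1-\varphi(v)$ and $b=m-\psi(v)$. The bundles that run just before $\tau$ in $\sigma$ and have ended by $v$ have total demand at most $a$ and total size at most $b$. The same bounds hold for the back items running at $v$ in $\sigma$.

Apart from the short and light pivots, the load can exceed $\varphi(v)$ and $\psi(v)$ for only three reasons:

- A large bundle of a crossing type has ended but its pivot is running. By (F2), the errors of such ended bundles also bound the error of the bodies of that type that are still running.
- The bundle of $Y$ has ended but $Y'$ is running.
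- Leaders from exception 1 are running.

These add at most $(2+2k+4k)a/K\le a/4$ demand and, in the same way, at most $b/4$ items.

Short pivots run only if $v>v_1$. Then $a\ge1/2$, and their demand is at most $2k/K\le a/4$. Light pivots run only if $v>v_0$. Then $a\ge Df$, and their demand is at most $kf\le a/4$.

The short and light pivots together need at most $k$ machines. In (a) we have $b\ge K$. In (b) we have $b\ge D$ if $v>v_0$. If $v<v_0$, then by (2) the $k$ items of $Y'$ are counted in $\psi(v)$ but are not running. So the machines always suffice.

*Case 3: $v>\tau+g\ge\Lambda$.* Put $v'=v-g$. The delayed back items have real demand at most $1-\varphi(v')$. Besides them, only $Y'$ and the short and light pivots can run.

If $v'<v_1$, then $\varphi(v')>1/2$, while these additional items have demand at most $4k/K$. If $v'>v_1$, the short pivots have ended. By (2), $Y'$ and the light pivots can then run only if $v'<e$. In that case $\varphi(v')\ge r(Y')+(K-k)f$, which suffices.

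We need at most $2k$ additional machines. If more than $m-2k>kK$ back items run at $v'$ in $\sigma$, one of their bundles is large. Exception 1 then frees $2k$ machines. ∎

**Lemma 6.** *Either there is a good plan, or $f(\zeta_4)$ is defined and both sides are $(\zeta_3,f(\zeta_4))$-blocked.*

*Proof.* In a schedule in $[0,\Lambda]$, an item of length more than $g$ starts before $t$, and a type of length more than $t$ is crossing.

*Step 1.* Take $\zeta=\zeta_0$ and $\sigma=\hat\sigma$. A bundle of length more than $g$ that ends before $t$ lies in a left $\zeta_0$-group.

If $f(\zeta_0)$ is undefined, mirror so that no left $\zeta_0$-group has $K$ items. Every type is then short or crossing, for any threshold, and Lemma 5(a) applies.

Otherwise use the $\zeta_0$-threshold, and mirror so that it lies on the left. By (F4), every high type is short or crossing. Every low type is light or crossing. An item running throughout $[t,v_0]$ spans the right $\zeta_1$-core. So Lemma 5(b) applies with $Y=Y_R$, unless the right side is $(\zeta_1,f(\zeta_0))$-blocked. In that event, mirror so that the blocked side is the left one.

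*Step 2.* Take $\zeta=\zeta_2$ and the $\zeta_2$-threshold. Form $\sigma$ as follows:

- items ending by $\zeta_1$ stay in place;
- items of $S_L(\zeta_1)$ start at $\zeta_1$;
- all other items are delayed by $\zeta_1$.

For $v>0$, every item running at $v+\zeta_1$ in $\sigma$ runs at $\max(v,\zeta_1)$ in $\hat\sigma$. So $\sigma$ is feasible, and it ends by $\Lambda$.

Suppose a high type of length in $(g,t]$ is neither aligned nor crossing. As it is not aligned, it has a large bundle outside $S_L(\zeta_1)$. By (F3), any such bundle starts at or after $c-\zeta_1$. It therefore lies in a right $\zeta_2$-group and ends after $t$. As the type is not crossing, it also has a large bundle in $S_L(\zeta_1)$ that ends before $t$ in $\sigma$, and hence also in $\hat\sigma$. That bundle lies in a left $\zeta_2$-group, contradicting (F4).

Thus all types can be labelled. An item running throughout $[t,v_0]$ in $\sigma$ spans the right $\zeta_3$-core. So Lemma 5(b) applies with $Y=Y_R$, unless the right side is $(\zeta_3,f(\zeta_2))$-blocked. Monotonicity of blocking now gives the claim. ∎

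### 3.3 A chain of exact length

From now on we use the $\zeta_4$-threshold, with $f=f(\zeta_4)$, and both sides are $(\zeta_3,f)$-blocked. For a given $\theta\ge\zeta_5$, an item is *tight* on one side if it spans that side's $\theta$-core and does not meet the other core. Tight items are single jobs. The items of $Y_L$ and $Y_R$ are tight.

**Lemma 7.** *Let $\theta=\zeta_6$, and suppose $r(S_L(\theta))$ and $r(S_R(\theta))$ both exceed $1-3Df$. After mirroring if necessary, there are a set $P$ of tight items and two further tight items $U,V$ with the following properties. Here $q=\max_{i\in P}p(i)$, and $x$ is the total processing time of the jobs of demand more than $1-r(V)$.*

1. *$P$ and $U$ are on opposite sides, and $V$ is on the right.*
2. *$f/n\le r(V)\le\min(r(U),1/2)$.*
3. *Either $P$ is one item and $r(P)\ge r(U)$, or $P$ consists of all tight left items with $p(i)\le q$ and $r(P)\ge r(U)+Df$.*
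4. *$q+p(U)+p(V)+x\le3/2$.*

*Proof.* All times in this proof refer to $\sigma^*$. Note that $f>0$. We mirror at the end to put $V$ on the right.

Let $Z\subseteq Y_L$ be nonempty, and let $e$ be the earliest end of a job in $Z$. The jobs of $S_R(\theta)$ that start before $e$ all run together with $Z$ just before $e$. The remaining jobs of $S_R(\theta)$ form a set $\Pi(Z)$ with
$$r(\Pi(Z))>r(Z)-3Df.\tag{3}$$
They start at or after $e$. Since $e$ is within $3\zeta_4$ of $1/2$, they are tight on the right. The symmetric statement holds for $Z\subseteq Y_R$.

Once $V$ is chosen, call the jobs of demand more than $1-r(V)$ wide. A wide job overlaps no job of demand at least $r(V)$. Since we will have $r(V)\le1/2$, the wide jobs are also pairwise disjoint.

*Case 1: On one side, say the left, at least $K/2$ jobs of $Y_L$ have processing time at most $1/2$.* Let $V$ be one of these jobs with least demand, and let $Z$ consist of the others. Let $U$ be the job of $Z$ that ends first. Then $r(V)\le1/2$, and by (3),
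$$r(\Pi(Z))>r(U)+(K/2-2)r(V)-3Df .$$

All jobs of $\Pi(Z)$ run at time $3/4$, so no wide job does. If one of them overlaps a wide job, it overlaps the last wide job before $3/4$ or the first one after $3/4$. The jobs doing so have total demand at most $2r(V)$. Discard them. The remaining jobs have demand at least $r(U)+Df$.

Let $q$ be the largest processing time among the remaining jobs. Let $P$ consist of all tight right items with processing time at most $q$. A remaining job attaining $q$, the job $U$, and the wide jobs are pairwise disjoint. Hence $q+p(U)+x\le1$, and $p(V)\le1/2$ gives property 4.

*Case 2: On each side at least $K/2$ of these jobs have processing time more than $1/2$.* Call the sets of these jobs $Z_L$ and $Z_R$. Let $y_L\in Z_L$ end first, at time $e>1/2$. Let $y_R\in Z_R$ start last, at time $s<1/2$. By (3),
$$r(\Pi(Z_L))>r(y_L)+f,\qquad r(\Pi(Z_R))>r(y_R)+f .$$

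*Case 2.1: All jobs of $\Pi(Z_L)$ have demand less than $r(y_L)$, or the symmetric statement holds for $\Pi(Z_R)$.* Assume the former. Let $U$ and $V$ be the jobs of largest and second largest demand in $\Pi(Z_L)$, and let $P=\{y_L\}$. Then $r(V)\ge f/n$. Also $r(V)\le1/2$, because $U$ and $V$ overlap. The jobs $y_L$ and $U$ and the wide jobs are pairwise disjoint, and $p(V)\le1-e<1/2$. Property 4 follows.

*Case 2.2: There are $z_R\in\Pi(Z_L)$ and $z_L\in\Pi(Z_R)$ with $r(z_R)\ge r(y_L)$ and $r(z_L)\ge r(y_R)$.* Let $V$ be whichever of $y_L,y_R$ has smaller demand. These two jobs overlap, so $r(V)\le1/2$. Let $P$ consist of whichever of $z_L,z_R$ has larger demand, and let $U$ be the other.

The job $z_L$ ends by $s$, the job $z_R$ starts at or after $e$, and $V$ runs throughout $(s,e)$. No wide job overlaps any of the three, so
$$q+p(U)+(e-s)+x\le1 .$$
Finally, $p(V)\le\max(e,1-s)\le\frac12+(e-s)$. Adding the two inequalities gives property 4. ∎

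### 3.4 Scheduling when both sides are blocked

**Lemma 8.** *If both sides are $(\zeta_3,f(\zeta_4))$-blocked, there is a good plan.*

*Proof.* We treat two cases with one construction.

*Case A: The hypothesis of Lemma 7 holds.* Put $\theta=\zeta_6$, take $P,U,V,q,x$ from that lemma, and put $w=r(V)$.

*Case B: Otherwise.* Mirror so that $r(S_R(\zeta_6))\le1-3Df$. Put $\theta=\zeta_5$ and choose any $V\in Y_R$. There is no $P$ or $U$. Since the right side is blocked, $|S_R(\theta)|>m-D$.

The *chain* consists of those of $P,U,V$ that exist. We make $U$ and $V$ singles before forming the bundles, and likewise $P$ if it is of the first form in Lemma 7. Otherwise $P$ is a union of bundles.

"Core" now means $\theta$-core. Put $\eta=\zeta_7$, $h=\frac12-80\theta$, and
$$t_0=\begin{cases}c-\theta&\text{if }|S_L(\theta)|>m-D,\\ \frac12-\eta&\text{otherwise.}\end{cases}$$
An item is *long* if its length exceeds $\frac12-\eta$, and *short* otherwise. A *margin* item meets neither core. Any other item is classified by its starting time in $\hat\sigma$:

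- *early*, if it starts before $t_0$;
- *central*, if it starts in $[t_0,c-\theta)$;
- *late*, if it starts at or after $c-\theta$.

**Claim 1.**

*(i) Large high bundles of short types consist of margin items. The large bundles of a long high type all span the same core or cores and meet no other core.*

*(ii) The early large bundles of a long type all run at $t_0$, and their starting times differ by at most $\frac12-\eta$.*

*(iii) Central items that run simultaneously in $\hat\sigma$ have total demand at most $Df$.*

*Proof.* (i) By (F3), a large high bundle spans every $\zeta_3$-core that it meets. Its length, which is near $0$, $1/2$ or $1$, determines whether it spans none, one or both. If it spans exactly one, it lies in a $\zeta_4$-group on that side. By (F4), this occurs on only one side.

(ii) This is immediate if $t_0=\frac12-\eta$. Otherwise, fewer than $D$ non-spanning items run at any time in the left core. The bundles in question therefore span that core.

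(iii) Central items exist only if $|S_L(\theta)|\le m-D$, and then $r(S_L(\theta))>1-Df$. They do not span the left core. If they run simultaneously, they do so at some time in that core. ◁

**Placement.** Keep the early items in place, delay the central items by $\frac12-\eta$, and delay the late items by $h$. There are the following exceptions.

1. The pivot of each large non-margin bundle of a short low type starts at $c+\theta$. We call these the *short pivots*.
2. For each long low type, the pivots of its early large bundles all start at the latest starting time among these bundles. We call these the *long pivots*. The bodies of these bundles are the marked blocks of the plan.
3. In Case A, let $P^\circ$ be $P$ without its long pivots. If $P$ is on the left, then $P^\circ$ starts at $0$, $U$ starts at $q$, and $V$ starts at $q+p(U)$. If $P$ is on the right, it is one item and ends at $L+h$. Then $U$ immediately precedes it and $V$ immediately precedes $U$. Here we use processing times rather than rounded lengths.
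4. In Case B, $V$ starts at $c+\theta$. Let $X$ be the set of late items that start before $c+100\theta$ and are not in $S_R(\zeta_6)$. These items are delayed by only $2\theta$.

In Case A, put $X=\emptyset$. The counterparts of the blocks of $P^\circ$ have processing time at most $q$, because the types record this bound.

The real demand of $P^\circ$ is at least $r(U)$. This is clear if $P$ is a single. Otherwise, Claim 1(i) shows that $P$ contains all or none of the large bundles of each high type, so these types lose nothing by (F2). The low types lose at most $(k+1)f\le Df$ through pivots and errors.

**Margin items.** In Case A, each core is spanned by $P$ or $U$. Hence only margin items contain wide jobs. Such items have disjoint slots, and the part of $[0,L]$ outside the cores has length $4\theta$. Thus $x\le4\theta$.

The margin items have total area at most $4\theta$, total length at most $4\theta m$, and individual length at most $2\theta$. After removing the wide jobs, we schedule them in a separate interval, the *box*, and form their blocks as follows.

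- Items of demand more than $1/8$ become singles and run one at a time. This takes time at most $32\theta$.
- The other items are list scheduled with $m-1$ machines and resource $3/8$. By (1), this takes time at most $26\theta$. Items with the same type and the same new starting time form a block.

The new starting times lie on a grid of width $u$, so this creates constantly many blocks. The real demand in the list-scheduled part is at most $3/8+N\beta/8\le1/2$. Every single has demand at most $1-w$. Thus, in Case A, $V$ can run alongside the box.

Place the box in $[L+h,L+h+58\theta]$, or in $[-58\theta,0]$ if $P$ is on the right. No other item runs during the box, except possibly $V$ in Case A. By $x\le4\theta$ and Lemma 7(4), everything lies in an interval of length $3/2-x$.

**Feasibility in $[0,L+h]$.** Split this interval into three zones. To each time $v$ assign a reference time $\pi(v)$ in a core:

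| Zone | Times | $\pi(v)$ is the point of … |
|---|---|---|
| I | $v<c+\theta$ | $[\theta,t_0]$ nearest to $v$ |
| II | $c+\theta<v<c-\theta+h$ | $[t_0,c-\theta]$ nearest to $v-\frac12+\eta$ |
| III | $v>c-\theta+h$ | $[c+\theta,L-\theta]$ nearest to $v-h$ |

In zones II and III we have
$$t_0\le\pi(v)\le\max(t_0,\,v-\tfrac12+\eta).\tag{4}$$

The short pivots run only in zone II. So do the items of $X$, which end by $L-\zeta_6$ in $\hat\sigma$. In Case B, fewer than $D$ items of $X$ run at once, because they meet the right core without spanning it.

In Case A, tight items have processing time between $\frac12-\frac52\theta$ and $c+\theta$. So $P^\circ$ runs only in the zone of its own side, which is I for the left and III for the right. Also, $U$ is the only member of the chain that runs in zone II.

Call an item *ordinary* if it is not a margin item, a short pivot, or a member of $X$ or $P^\circ\cup\{U,V\}$. Let $Z(v)$ consist of the ordinary items running at $v$. In zone I, add to $Z(v)$ those of $P^\circ,U,V$ that belong to the left side, whether or not they are running. In zone III, add those that belong to the right side.

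**Claim 2.** *We have $|Z(v)|\le m$, and $|Z(v)|\le m-K$ in zone II. The real demand of $Z(v)$ is at most $1$ in zone I and at most $1+f/n$ in zone III.*

*Proof.* We first show that every item of $Z(v)$ runs at $\pi(v)$ in $\hat\sigma$.

- The added items span the relevant core.
- An early item starts before $t_0$ and ends after $\theta$. So, if it has not been moved and runs at $v$, it runs at $\pi(v)$.
- A central item occurs only in zones II and III. It starts before $c-\theta$ and runs at $v-\frac12+\eta$ in $\hat\sigma$, so it runs at $\pi(v)$.
- A late item occurs only in zone III. It runs at $v-h$ in $\hat\sigma$ and meets the right core, so it runs at $\pi(v)$.

Now suppose the long pivots of a type of length $\ell$ start at $a$ and run at $v$. By Claim 1(ii), all early large bundles of this type run throughout $(a,t_0]$ and end no earlier than $a+\ell-\frac12+\eta$. We have $a<v<a+\ell$. In zone I this gives $\pi(v)\in(a,t_0]$, and in the other zones (4) applies. So *all* these bundles run at $\pi(v)$.

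This proves $|Z(v)|\le m$. In zone II, the $K$ items of $Y_L$ run at $\pi(v)$ but are not in $Z(v)$.

It remains to compare the real demand with the demand at $\pi(v)$ in $\hat\sigma$. Singles cause no error. For the bodies there are four possibilities.

- If a body of a high type occurs, all large bundles of its type run at $\pi(v)$ by Claim 1(i). Apply (F2).
- For a short low type, apply (F1).
- For the early bundles of a long low type, apply (F1) if their pivots are not running. Otherwise all these bundles run at $\pi(v)$, and Lemma 4(3) applies.
- The remaining bodies are low and do not occur in zone I. Their total error is at most $k\beta f\le f/n$. ◁

We now check the three zones.

*Zone I.* In Case B only ordinary items run. In Case A, the running member of the chain needs no more machines or resource than the left member included in $Z(v)$. Indeed, if $P$ is on the left, then $P^\circ$ or $U$ runs. If $U$ is on the left, then $U$ or $V$ runs. Claim 2 gives feasibility.

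*Zone II.* Besides $Z(v)$, fewer than $k+D+1\le K$ items run, so the machines suffice.

For the resource, let $W=U$ in Case A and $W=V$ in Case B. Consider the early items that have not been moved and run at $v$. They meet both cores, so they are not tight. Together with the running items of $X$, they all run in $\hat\sigma$ at one time in the core of $W$. This time is $t_0$ if $W$ is on the left, and $\max(c+\theta,v-2\theta)$ otherwise.

At that time, $W$ and the set $Y_L$ or $Y_R$ of its side also run. Hence the items under consideration, together with $W$, have demand at most $1-(K-1)f$. By Claim 1(i) and (F2), this bound also covers the real demand of their high bodies. Central items add at most $Df$, pivots add at most $kf$, and errors of low bodies add at most $f$. The total is at most $1$.

*Zone III, Case A.* The set $Z(v)$ contains $V$ and one of $P,U$. At most one member of the chain is running, and its demand is at most that of the latter item. So the machines suffice, and the real demand is at most $1+f/n-r(V)\le1$.

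*Zone III, Case B.* The machines suffice because $V\in Z(v)$. If $V$ is not running, the real demand is at most $1+f/n-r(V)\le1$.

If $V$ is running, then $v<L+2\theta$. A running late item then starts before $v-h<c+100\theta$ in $\hat\sigma$. Since it is not in $X$, it lies in $S_R(\zeta_6)$. The item $V$ and every running early item other than a long pivot also lie in $S_R(\zeta_6)$. High bodies are again covered by Claim 1(i) and (F2). Adding central items, long pivots and errors, the real demand is at most
$$r(S_R(\zeta_6))+Df+kf+f\le1 .$$

The plan is therefore good. ∎

Lemmas 6 and 8 show that the algorithm accepts every $T\ge\mathrm{OPT}$. This proves Theorem 1, given Lemma 3.

## 4 Proof of Lemma 3 – grouping the jobs into items

The proof combines linear grouping [2], the use of residual capacity for narrow jobs as in [7, 8], and the rounding of a basic solution as in [10].

### Choosing the items

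Let $\alpha=\varepsilon/30$ and $Q=(1+1/\alpha)^{1/\alpha^2}$. For a parameter $\delta$, put
$$\lambda=\alpha\delta/2,\qquad u'=\alpha\lambda/Q,\qquad \mu=\alpha u',\qquad u=u'+\mu .$$
A job is *big* if $p(j)>\delta$, *medium* if $\mu<p(j)\le\delta$, and *small* otherwise.

Start with $\delta=\alpha$ and repeatedly replace $\delta$ by $\mu$. The first $1/\alpha^2$ choices have disjoint sets of medium jobs. Choose the one that minimizes the sum of $p(j)(r(j)+1/m)$ over the medium jobs. The sum over all jobs is at most $2$, so the chosen sum is at most $2\alpha^2$.

A big job becomes an item of length $\lceil p(j)/\lambda\rceil(1+\alpha)^2\lambda$. A medium job becomes an item of length $\lceil p(j)/u\rceil u$.

Lay the small jobs end to end on a line, in order of non-increasing demand. Cut the line into *segments* of length $u'$. The jobs whose left endpoints lie in one segment form an item of length $u$, called a *container*. Each successive run of $\alpha/u'$ segments is a *batch*. Only big jobs give items longer than $\varepsilon$.

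### Placing the big jobs

Stretch $\sigma^*$ by the factor $1+\alpha$ and divide time into *cells* of length $\lambda$. The stretched interval of a big job contains $\lceil p(j)/\lambda\rceil$ whole cells, starting at its first cell boundary. Assign these cells to the job. Process each small job during the first $p(j)$ time units of its stretched interval. This associates a time with every point of the line that is covered by a job.

Replace each cell by $\lambda/u'+Q$ *steps* of length $u$, of total length $(1+\alpha)^2\lambda$. The big jobs now have their prescribed lengths, and their endpoints have moved by at most $10\alpha$. The steps end by $1+5\alpha$, so there are at most $2/u$ of them.

### Placing the containers

Call a batch *heavy* if it is completely covered by jobs and, in addition, all its jobs have demand more than $\alpha$ or $m\le1/\alpha$. The heavy batches form a prefix $1,\dots,G$. The bounds on total area and total processing time give $G\le1/\alpha^2$.

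The *pattern* at a time is the vector $(n_1,\dots,n_G)$ that counts the points of each heavy batch being processed. Every entry is at most $1/\alpha$, so there are at most $Q$ patterns. If a pattern occurs for total time $d$ within a cell, give it $\lceil d/u'\rceil$ of that cell's steps. The cell has enough steps for this.

In each such step, reserve $n_b$ places for containers of batch $b+1$, for every $b\le G$. Each place gets the least demand occurring in batch $b$, which suffices for these containers. Batch $b$ has length $\alpha$, so it yields at least $\alpha/u'$ places. This places the containers of batches $2,\dots,G+1$.

Next consider a container in batch $G+3$ or later. If one exists, batch $G+1$ is completely covered but not heavy. Hence $m>1/\alpha$ and the container has demand at most $\alpha$.

Associate the container with the segment one batch before its own. That segment is completely covered by jobs of no smaller demand. For each cell and pattern, take the fraction of this segment that is processed there. Spread the same fraction of the container evenly over the corresponding steps. This fractional assignment respects the machines and the resource that remain in each step.

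The feasible fractional assignments are described by one equation per container and two inequalities per step. A vertex of this polytope splits at most $4/u$ containers. Keep its integral assignments. Append the split containers, $1/\alpha$ at a time, which takes time at most $5\alpha$. Append the containers of batches $1$ and $G+2$ one at a time, which takes time at most $3\alpha$.

### Placing the medium jobs

Rounding increases the length of a medium job by a factor of at most $2/\alpha$. So the total area of the medium items plus their total length divided by $m$ is at most $4\alpha$. Append those of demand more than $1/2$ one at a time, and then list schedule the rest. By (1), this takes time at most $10\alpha$.

The total length is at most $1+23\alpha\le L$, and all lengths and starting times are multiples of $u$. ∎

## 5 Conclusion

Unless P = NP, the best polynomial-time approximation ratio is exactly $3/2$, both for single resource constraint scheduling and for parallel task scheduling. The proof relies on enumeration with very large constants, and it remains open whether this ratio can be reached by a fast algorithm. The extension to moldable jobs, proposed in [8], is not addressed here.
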